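\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\RE}{Re}
\renewcommand{\Re}{\RE}

\title{An equilibrium problem on the sphere\\ with arbitrary point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the logarithmic equilibrium problem on the sphere with $n$ fixed point charges of arbitrary positive sizes and arbitrary positions. We show that the droplet is cut out by one inequality, which compares the product of the equations of $n$ spherical caps with a polynomial of degree at most $n-2$. For any two charges with overlapping caps, the droplet is an ellipse when projected from a suitable point. This extends a theorem of Criado del Rey and Kuijlaars on two equal charges.

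We also prove that every such droplet has a mother body on finitely many analytic arcs, and we give a mountain pass formula for its potential. The zeros of the associated planar orthogonal polynomials are distributed in the limit according to this mother body if and only if the complement of the droplet has connected closure.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Main result}

Let $\lambda$ be the surface measure on the unit sphere $\S^2\subset\R^3$, normalized to have mass one, and let $\lambda_K$ be its restriction to a set $K$. The logarithmic potential of a measure $\nu$ is $U^\nu(x)=-\int\log\|x-y\|\,d\nu(y)$. We fix $n\ge2$ distinct points $p_j\in\S^2$ and numbers $a_j>0$, and we put
\[
\sigma=\sum_{j=1}^n a_j\delta_{p_j},\qquad t=\frac1{1+a_1+\dots+a_n},\qquad \alpha_j=ta_j .
\]
The \emph{equilibrium measure} $\mu=\mu_\sigma$ is the unique minimizer of
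\[
I_\sigma[\nu]=\int U^\nu d\nu+2\int U^\sigma d\nu
\]
among probability measures. Its support $D$ is the \emph{droplet}. For some constant $F$ we have $U^\mu+U^\sigma\ge F$ on $\S^2$ with equality on $D$, and these conditions characterize $\mu$. Furthermore, $D$ contains none of the $p_j$, $\lambda(\partial D)=0$, and $t\mu=\lambda_D$, see \cite{CK19,LD}. In particular $D$ is the closure of its interior. We write
\[
G=\S^2\setminus D,\qquad D^*=\overline G .
\]

To the charge at $p_j$ we attach an affine function and a spherical cap,
\[
\ell_j(x)=\tfrac14\|x-p_j\|^2-\alpha_j,\qquad B_j=\{x\in\S^2:\ell_j(x)<0\},\qquad \lambda(B_j)=\alpha_j .
\]
Brauchart, Dragnev, Saff and Womersley \cite{BDSW} proved that $G=\bigcup_jB_j$ if the caps are disjoint. For two equal charges with overlapping caps, Criado del Rey and Kuijlaars \cite{CK19} found that the stereographic image of $D$ is an ellipse; see also \cite[Example 3]{GT}. They later treated equal charges at the vertices of a regular polygon \cite{CK22}. Byun, Forrester and Lahiry \cite{BFL} described the droplet of two unequal charges by a conformal map. For general $\sigma$, Legg and Dragnev \cite{LD} showed that the components of $G$ project to quadrature domains. Related ideas appear in the work of Crowdy and Cloke \cite{CC} on vortex equilibria.

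Our first result builds on \cite{LD} and gives the equation of the droplet in terms of the caps, whether they overlap or not. Let $\cP_k$ be the space of restrictions to $\S^2$ of real polynomials of degree at most $k$. Its dimension is $(k+1)^2$.

\begin{theorem}\label{thm:main}
There is a unique $q\in\cP_{n-2}$ such that the set
\begin{equation}\label{eq:Kq}
K_q=\{x\in\S^2:\ \ell_1(x)\ell_2(x)\cdots\ell_n(x)\ge q(x)\}
\end{equation}
is the union of $D$ and a finite set. Moreover:
\begin{enumerate}
\item[\rm(a)] $q=0$ if and only if the caps $B_j$ are pairwise disjoint;
\item[\rm(b)] no nonzero element of $\cP_{n-1}$ vanishes on $\partial D$;
\item[\rm(c)] $q$ is the only minimizer of $\tilde q\mapsto I_\sigma[\lambda_{K_{\tilde q}}/\lambda(K_{\tilde q})]$ among $\tilde q\in\cP_{n-2}$ with $\lambda(K_{\tilde q})>0$.
\end{enumerate}
\end{theorem}

Thus the equilibrium problem reduces to a problem in $(n-1)^2$ real unknowns, for every topology of the droplet. We have no closed formula for $q$ when $n\ge3$. For $n=2$ there is one, and the ellipse turns out not to depend on the charges being equal.

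\begin{theorem}\label{thm:ellipse}
Let $n=2$ and $B_1\cap B_2\neq\emptyset$. Then $\ell_1\ell_2$ attains its maximum $\kappa$ over $B_1\cap B_2$ at a single point $p_*$, and
\[
D=\{x\in\S^2:\ell_1(x)\ell_2(x)\ge\kappa\}\setminus\{p_*\}.
\]
The stereographic projection from $p_*$ maps $D$ onto the region enclosed by an ellipse.
\end{theorem}

\begin{remark}
Let $a_1=a_2=a$ and $p_{1,2}=(0,\pm\sqrt{1-k^2},k)$ with $k=\frac{b^2-1}{b^2+1}$, $b>1$. Then $\ell_j=\frac12(t-\langle x,p_j\rangle)$, and the caps overlap when $k>t$. On $B_1\cap B_2$ we have $4\ell_1\ell_2\le(kx_3-t)^2\le(k-t)^2$, so $p_*$ is the north pole. In the coordinate $X+iY=(x_1+ix_2)/(1-x_3)$ the droplet is
\[
\Big(\frac kt-1\Big)X^2+\Big(\frac1{kt}-1\Big)Y^2\le1 .
\]
Since $t=1/(1+2a)$, this is the ellipse of \cite[Theorem 1.1]{CK19}.
\end{remark}

\subsection{A mother body and the dual problem}

As in \cite{CK22}, a \emph{mother body} for $D$ is a probability measure $\mu^*$ on a system of curves such that $U^{\mu^*}-U^\mu$ is equal to a constant on $G$ and is at least that constant on $D$. For overlapping caps, mother bodies have been constructed for two charges \cite{CK19,BFKL} and for regular polygons \cite{CK22}. These constructions use a symmetry or an explicit spectral curve. We give one that works for every $\sigma$.

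Put
\begin{equation}\label{eq:uc}
u=2t\,(U^\mu+U^\sigma-F),\qquad c(x,y)=-\log\frac{1+\langle x,y\rangle}2,\qquad f_x(y)=c(x,y)-u(y).
\end{equation}
For $x\in\inter D$ the function $f_x$ has a local minimum at $x$, and it tends to $-\infty$ at the charges (except at one antipodal to $x$). We consider the height of the lowest pass that leads from $x$ to a charge,
\begin{equation}\label{eq:v}
v(x)=\inf_\gamma\ \max_{y\in\gamma}f_x(y),\qquad x\in D,
\end{equation}
where $\gamma$ runs over all paths from $x$ to the set $\{p_1,\dots,p_n\}$. We set $v=0$ on $G$.

\begin{theorem}\label{thm:mother}
The function $v$ is continuous on $\S^2$ and positive in $\inter D$. There is a probability measure $\mu^*$ such that
\begin{equation}\label{eq:mother}
v=2t\,(U^{\mu^*}-U^\mu)+\mathrm{const}\qquad\text{on }\S^2 .
\end{equation}
Its support is contained in a finite union of real analytic arcs and points of $D$, which meets $\partial D$ in a finite set. Hence $\mu^*$ is a mother body for $D$.
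\end{theorem}

Some authors also require that no part of $D$ be cut off from $G$ by $\supp\mu^*$, see \cite{G98}. This is not part of the definition in \cite{CK22}, and we do not claim it. The duality found in \cite{CK19} for two equal charges now holds in general.

\begin{corollary}
Let $\sigma^*=\frac t{1-t}\mu^*$. The equilibrium measure in the external field $U^{\sigma^*}$ is $\lambda_{D^*}/\lambda(D^*)$.
\end{corollary}

\begin{proof}
We have $\lambda_{D^*}=\lambda-t\mu$ and $\lambda(D^*)=1-t$, and $U^\lambda$ is constant. By \eqref{eq:mother}, $U^{\sigma^*}+U^{\lambda_{D^*}}/(1-t)$ differs by a constant from $v/(2-2t)$, which is nonnegative and vanishes on $D^*$.
\end{proof}

\subsection{Zeros of orthogonal polynomials}

The measure $\mu^*$ also arises from the discretization of the problem that was proposed at the end of \cite[Section 1]{CK19}. Rotate the sphere so that $p_n$ is the north pole, and identify $\S^2$ with $\C\cup\{\infty\}$ by stereographic projection. Then $d\lambda=dA(z)/(\pi(1+|z|^2)^2)$, and $p_j$ becomes a point $z_j\in\C$ for $j<n$. Let
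\begin{equation}\label{eq:rho}
\rho(z)=(1+|z|^2)^{-1/(2t)}\prod_{j<n}|z-z_j|^{a_j},
\end{equation}
and let $P_N$ be the orthonormal polynomial of degree $N$ in $L^2(\rho^{2N}\lambda)$. We denote by $\nu_N$ its normalized zero counting measure.

\begin{theorem}\label{thm:zeros}
\begin{enumerate}
\item[\rm(a)] If $D^*$ is connected, then $\nu_N\to\mu^*$ weakly as $N\to\infty$.
\item[\rm(b)] If $D^*$ is not connected, then no weak limit point $\nu$ of $(\nu_N)$ has $U^\nu-U^\mu$ constant on $G$. In particular no limit point is a mother body for $D$.
\end{enumerate}
\end{theorem}

Part (a) applies, for instance, whenever $\bigcup_j\overline{B_j}$ is connected. It allows droplets with several components and with singular boundary points.

For two charges with overlapping caps, the limiting zero distribution was found by Byun, Forrester, Kuijlaars and Lahiry \cite{BFKL}, whose weight differs from ours by a factor $1+|z|^2$. They use a Riemann--Hilbert analysis, which also gives strong asymptotics. For Gaussian weights with point charges in the plane, Balogh and Harnad \cite{BH} conjectured that the zeros are governed by the Schwarz function of the droplet. Results of this kind are known for one macroscopic charge \cite{BBLM} and for two symmetric ones \cite{KKL}, while \cite{LY} treats several charges of bounded size. The general asymptotic formula of Hedenmalm and Wennman \cite{HW} holds outside the droplet and near its boundary, and so it does not determine the zero distribution inside.

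\subsection{Overview}

Section \ref{sec:prep} collects what we need about quadrature domains and the Schwarz reflection. In section \ref{sec:droplet} we prove Theorems \ref{thm:main} and \ref{thm:ellipse}, by showing that the complexified boundary of $D$ is tangent at infinity to the complexified circles $\partial B_j$. Theorem \ref{thm:mother} is proved in section \ref{sec:mother}. The point is that $f_x$ is harmonic off the droplet, so that a single saddle separates $x$ from a charge.

In section \ref{sec:zeros} we prove Theorem \ref{thm:zeros}. We represent $P_N$ by a contour integral that involves its planar Cauchy transform, a function that also appears in the $\bar\partial$-problem of Its and Takhtajan \cite{IT}, and we lead the contour through that saddle. Lower bounds come from a local inversion of the integral, in the spirit of Sj\"ostrand's Fourier inversion along good contours \cite{Sj}.

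\section{Preparation for the proofs}\label{sec:prep}

We write $\Delta$ for the Laplace--Beltrami operator and identify a function $g$ with the measure $g\lambda$. Then $\Delta(2U^\nu)=\nu(\S^2)\lambda-\nu$, and so
\begin{equation}\label{eq:laplace}
\Delta u=\lambda_G-\sum_j\alpha_j\delta_{p_j},\qquad \Delta c(x,\cdot)=\lambda-\delta_{-x}.
\end{equation}
The function $u$ is nonnegative and of class $C^1$ off the charges. Both $u$ and $\nabla u$ vanish on $D$. Every component of $G$ contains a charge, by the maximum principle.

\subsection{Quadrature domains}

We use the following known results. Part (a) is due to Legg and Dragnev \cite{LD}. Part (b) goes back to Aharonov and Shapiro \cite{AS} and Gustafsson \cite{G83,G88}; see also \cite{GP}.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[\rm(a)] Under stereographic projection from an interior point of $D$, the components $G_k$ of $G$ are bounded quadrature domains for analytic functions, and their orders $d_k$ add up to $n$.
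\item[\rm(b)] For each $k$ there is an irreducible polynomial $E_k(z,w)$ of degree $d_k$ in each variable, with leading term $z^{d_k}w^{d_k}$ and with $E_k(z,\bar z)$ real. It vanishes at $(z,\bar z)$ for $z\in\partial G_k$. Apart from a finite set, $E_k(z,\bar z)$ is negative in $G_k$ and positive outside $\overline{G_k}$. The only singularities of the curve $\partial G_k$ are cusps pointing into $G_k$ and double points with a common tangent.
\end{enumerate}
\end{proposition}

In particular every point of $\partial G_k$ lies on the boundary of a disc contained in $G_k$. All but finitely many points of $\partial D$ are \emph{regular}, in the sense that $\partial D$ is locally an analytic arc that separates $\inter D$ from one component of $G$.

The elements of $\cP_k$ are exactly the real functions $g(z,\bar z)/(1+|z|^2)^k$ with $g$ a polynomial of degree at most $k$ in each variable. We put
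\[
E=\prod_kE_k,\qquad \Pi=\frac{E(z,\bar z)}{(1+|z|^2)^n}\in\cP_n .
\]
Then $\Pi\ge0$ on $D$, and $\Pi<0$ on $G\setminus Z$, where $Z$ is the finite set of zeros of $\Pi$ in $G$. The $E_k$ are distinct and irreducible, and each has infinitely many zeros on $\partial D$. By B\'ezout's theorem,
\begin{equation}\label{eq:minimal}
\text{every element of $\cP_n$ that vanishes on $\partial D$ is a constant multiple of $\Pi$.}
\end{equation}

\subsection{The Schwarz reflection}

Take any stereographic coordinate, and let $x,y$ correspond to $z,\zeta$. Then
\begin{equation}\label{eq:c}
c(x,y)=\log\frac{(1+|z|^2)(1+|\zeta|^2)}{|1+z\bar\zeta|^2},\qquad
\frac{\partial c}{\partial z}=\frac{\bar z}{1+|z|^2}-\frac{\bar\zeta}{1+z\bar\zeta}.
\end{equation}
Hence $y\mapsto\nabla_xc(x,y)$ is a diffeomorphism from $\S^2\setminus\{-x\}$ onto the tangent plane at $x$, and it sends $x$ to $0$. We define $R:\S^2\to\S^2$ by
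\[
\nabla u(x)=\nabla_xc(x,y)\big|_{y=R(x)},\qquad R(p_j)=-p_j .
\]
By \eqref{eq:laplace} the spherical Schwarz function $S(z)=\frac{\bar z}{1+|z|^2}-\frac{\partial u}{\partial z}$ is meromorphic in $G$, with simple poles of residue $\alpha_j$ at the charges. In coordinates
\begin{equation}\label{eq:w}
R(z)=\overline{w(z)},\qquad w(z)=\frac{S(z)}{1-zS(z)} .
\end{equation}
So $R$ is continuous, equal to the identity on $D$, and antiholomorphic and nonconstant on each $G_k$.

In the coordinate of Proposition \ref{prop:known} the function $E(z,w(z))$ vanishes on $\partial G$, and therefore throughout $G$. It follows that $R|_G$ is algebraic, with finite fibres and finitely many critical points. It also follows that every critical point of $u$ in $G$ belongs to $Z$, since it is a fixed point of $R$. In particular $u>0$ on $G\setminus Z$.

\begin{lemma}\label{lem:mono}
Let $u',G'$ belong to the same points with parameters $0\le\alpha_j'\le\alpha_j$, not all zero. Then $G'\subset G$. In particular $B_j\subset G$ for every $j$.
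\end{lemma}

\begin{proof}
The function $u-u'$ is superharmonic on $G'$ and nonnegative off $G'$. Thus $u\ge u'$, and $u>0$ on $G'$ outside a finite set. Since $D$ has no isolated points, $D\cap G'=\emptyset$. For a single charge $G'$ is the cap $B_j$, see \cite{BDSW}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:ellipse}}\label{sec:droplet}

\begin{lemma}\label{lem:tangent}
We have $\Pi=C(\ell_1\cdots\ell_n-q)$ with $q\in\cP_{n-2}$ and a real constant $C\neq0$. Neither $\Pi$ nor $\ell_1\cdots\ell_n$ belongs to $\cP_{n-1}$.
\end{lemma}

\begin{proof}
We project from an interior point of $D$ that is not antipodal to a charge, so that the charges go to points $z_j\in\C\setminus\{0\}$. Then $\ell_j=L_j(z,\bar z)/(1+|z|^2)$, where
\[
L_j(z,w)=\frac{(z-z_j)(w-\bar z_j)}{1+|z_j|^2}-\alpha_j(1+zw).
\]
Put $L=\prod_jL_j$, and let $\mathcal H\subset\C^2$ be the hyperbola $1+zw=0$. The curve $L_j=0$ meets $\mathcal H$ transversally in the two points $(z_j,-1/z_j)$ and $(-1/\bar z_j,\bar z_j)$. By \eqref{eq:w},
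\[
1+zw(z)=\frac1{1-zS(z)}=-\frac{z-z_j}{\alpha_jz_j}+O((z-z_j)^2),
\]
so that $w(z_j)=-1/z_j$ and $L_j(z,w(z))=O((z-z_j)^2)$. Thus $E=0$ has a smooth branch that is tangent to $L_j=0$ at the first point. By the symmetry $(z,w)\mapsto(\bar w,\bar z)$ the same is true at the second point.

Two of the curves $L_j=0$ and $L_k=0$ meet on $\mathcal H$ only if $p_k=-p_j$. In that case $L_j+L_k=(1-\alpha_j-\alpha_k)(1+zw)$ with $\alpha_j+\alpha_k<1$, and so their tangents are different.

Let $o\in\mathcal H$ be a point that lies on exactly $m\ge1$ of the curves $L_j=0$. These numbers $m$ add up to $2n$. The Taylor series of $L$ at $o$ starts with a product $L_o$ of $m$ distinct linear forms, none of which vanishes on the tangent of $\mathcal H$. By what we have just seen, $E$ vanishes to order at least $m$ at $o$, and its part of degree $m$ is a multiple of $L_o$.

A polynomial of degree at most $k$ in each variable restricts on $\mathcal H$ to $z^{-k}$ times a polynomial in $z$ of degree at most $2k$. It has at most $2k$ zeros there, unless it is divisible by $1+zw$. Consequently $E-CL=(1+zw)E'$ for some constant $C$. At each point $o$, the part of degree $m$ of this polynomial is a multiple of $L_o$, and it vanishes on the tangent of $\mathcal H$. It is therefore zero, and $E'$ vanishes to order at least $m$ at $o$. This gives $E'$ a total of $2n$ zeros on $\mathcal H$, while its degree in each variable is at most $n-1$. Hence
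\[
E-CL=(1+zw)^2E'',
\]
where $E''$ has degree at most $n-2$ in each variable.

Neither $L$ nor $E$ is divisible by $1+zw$, because their irreducible factors vanish on curves in the real plane $w=\bar z$. This gives the last assertion and shows that $C\ne0$. Since $E$ and $L$ are real for $w=\bar z$, so is $C$. We finish by dividing by $(1+|z|^2)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $C>0$. Replace every $\alpha_j$ by $\tau\alpha_j$ with $0<\tau\le1$, and scale the corresponding $\Pi_\tau$ by a positive factor to have norm one in $L^2(\lambda)$. By Lemma \ref{lem:mono} the droplets $D_\tau$ are nested, and their areas depend continuously on $\tau$. Therefore, as $\tau\to\tau_0$, every limit point of $\Pi_\tau$ is nonnegative on $D_{\tau_0}$ and nonpositive on its complement. By \eqref{eq:minimal} it equals $\Pi_{\tau_0}$.

So $\Pi_\tau$ is continuous in $\tau$. Then $C_\tau$ is continuous too, since the class of $\ell_1\cdots\ell_n$ modulo $\cP_{n-1}$ is nonzero and independent of $\tau$. For small $\tau$ the caps are disjoint, so $\Pi_\tau$ is a positive multiple of $\ell_1\cdots\ell_n$ by \cite{BDSW} and \eqref{eq:minimal}. As $C_\tau$ never vanishes, $C=C_1>0$. Thus $K_q=\{\Pi\ge0\}=D\cup Z$.

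Suppose that $\tilde q\in\cP_{n-2}$ and that $K_{\tilde q}$ differs from $D$ by a null set. Then $\ell_1\cdots\ell_n-\tilde q$ vanishes on $\partial D$, so it is a multiple of $\ell_1\cdots\ell_n-q$. Working modulo $\cP_{n-1}$ we find $\tilde q=q$. This proves the uniqueness of $q$, and also (c), because $\mu$ is the only minimizer of $I_\sigma$.

Part (b) follows from \eqref{eq:minimal} and Lemma \ref{lem:tangent}. If the caps are disjoint, then $q=0$ as noted above. If they are not, then $K_0\supset\S^2\setminus\bigcup_jB_j$ has area larger than $1-\sum_j\alpha_j=\lambda(D)$, so $q\neq0$. This is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ellipse}]
Now $q$ is a constant, and the area argument just given shows that $q>0$. By Lemma \ref{lem:mono} both charges lie in the same component of $G$, so $G$ is connected.

The function $u$ has a critical point in $G\setminus\{p_1,p_2\}$. Otherwise $u$ would be a proper submersion from this connected set onto $(0,\infty)$, and all its level sets would be connected. But the high level sets have two components. Hence $Z$ contains a point $p_*$.

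Since $q>0$, the set $K_q$ is the union of $K^+=K_q\cap\{\ell_1>0,\ell_2>0\}$ and a subset of $B_1\cap B_2$. By Lemma \ref{lem:mono}, $D\subset K^+$. Antipodal caps cannot overlap, so $p_1\neq-p_2$, and $(\ell_1,\ell_2)$ is an open map from $\S^2$ onto a convex planar region. The set $K^+$ is the preimage of a convex subset of this region with more than one point. It therefore has no isolated points, and so $Z\subset B_1\cap B_2$. On $B_1\cap B_2\subset G$ we have $\ell_1\ell_2\le q$, with equality precisely on $Z$. Thus $q=\kappa$.

Now project from $p_*$. The function $\ell_1\ell_2-\kappa$ vanishes to second order at $p_*$, so it is $O(|z|^{-2})$ as $z\to\infty$. Hence the polynomial $(1+|z|^2)^2(\ell_1\ell_2-\kappa)$ has degree at most two in the real and imaginary parts of $z$. The set where it is nonnegative is bounded and has interior points, so it is the region enclosed by an ellipse. This region has no isolated points, which shows that $Z=\{p_*\}$.
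\end{proof}

\section{Proof of Theorem \ref{thm:mother}}\label{sec:mother}

\subsection{The mountain pass}

Let $x\in D$. We regard $f_x$ as a continuous function from $\S^2$ to $[-\infty,\infty]$. It equals $+\infty$ at $-x$, also when $-x$ is a charge, because $\alpha_j<1$. It equals $-\infty$ at the charges other than $-x$, which we call the \emph{wells}. Elsewhere it is of class $C^1$. By \eqref{eq:laplace}, $f_x$ is subharmonic on $\S^2\setminus\{-x\}$, and harmonic in $G$ wherever it is finite.

Where $f_x$ is finite, its critical points are the solutions of $R(y)=x$. In $G$ we have
\begin{equation}\label{eq:df}
\frac{\partial f_x}{\partial\zeta}=\frac{w(\zeta)-\bar z}{(1+\zeta w(\zeta))(1+\zeta\bar z)},
\end{equation}
so a critical point in $G$ is a nondegenerate saddle unless it is a critical point of $R$. The only critical point in $D$ is $x$. Therefore $f_x$ has no local minima other than the wells and possibly $x$. This yields:
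\begin{equation}\label{eq:components}
\text{every component of $\{f_x<m\}$ contains $x$ or a well.}
\end{equation}
For $m>0$ we denote by $\cA(m)$ the component that contains $x$.

\begin{lemma}\label{lem:cont}
The function $v$ is continuous on $\S^2$ and positive in $\inter D$. Near a regular point of $\partial D$ it is $O(\operatorname{dist}(\cdot,\partial D)^2)$.
\end{lemma}

\begin{proof}
Since $n\ge2$, there is a path from $x$ to a well that avoids $-x$. So $v$ is finite. Along any such path, $c(x',\cdot)\to c(x,\cdot)$ uniformly as $x'\to x$, and this gives upper semicontinuity on $D$.

Next let $x_i\to x$ in $D$, and let $\gamma_i$ be paths from $x_i$ to a charge with $f_{x_i}\le m<\infty$ on $\gamma_i$. A subsequence converges in the Hausdorff metric to a continuum $K$ that contains $x$ and a charge. The map $(x,y)\mapsto f_x(y)$ is continuous except at the pairs $(-p_j,p_j)$. So $f_x\le m$ on $K$ with at most one exceptional point, and then on all of $K$ by the continuity of $f_x$. For $\eps>0$ the open set $\{f_x<m+\eps\}$ therefore contains a path from $x$ to a charge. Hence $v(x)\le m$, and $v$ is continuous on $D$.

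Every path in \eqref{eq:v} meets $\partial D$, where $f_x=c(x,\cdot)$. So $v>0$ in $\inter D$.

Near a regular point of $\partial D$, the function $u$ solves $\Delta u=1$ in $G$ with zero Cauchy data on an analytic arc. Thus $u=r^2/2+O(r^3)$ in $G$, where $r$ is the distance to $\partial D$. Let $x\in D$ be at a small distance $\delta>0$ from this arc. Follow the normal geodesic from $x$ to the point $y\in G$ with $r=4\delta$. Along the way $f_x\le c(x,\cdot)\le7\delta^2$, and
\[
f_x(y)=\tfrac{25}4\delta^2-8\delta^2+O(\delta^3)<0 .
\]
By \eqref{eq:components} we can continue from $y$ to a well inside $\{f_x<0\}$. So $v(x)\le7\delta^2$. Regular points are dense in $\partial D$, so $v=0$ on $\partial D$, and $v$ is continuous on $\S^2$.
\end{proof}

\begin{lemma}\label{lem:pass}
Let $x\in\inter D$ and $m=v(x)$. Then $\cA(m)$ contains no well. There is another component $\cA'$ of $\{f_x<m\}$, which contains a well, and a point $y\in\overline{\cA(m)}\cap\overline{\cA'}$. This point lies in $G$ and is a critical point of $f_x$ with $f_x(y)=m$.
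\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:v}. For $m'>m$ the set $\cA(m')$ does contain a well. As $m'$ decreases to $m$, the sets $\overline{\cA(m')}$ decrease to the component of $\{f_x\le m\}$ that contains $x$. So this component contains a well.

There is no local minimum at level $m$. Hence $\{f_x\le m\}$ is the union of the closures of the components of $\{f_x<m\}$, which are finite in number by \eqref{eq:components}. By connectedness, $\overline{\cA(m)}$ meets the closure of another component $\cA'$ in a point $y$, and $\cA'$ contains a well by \eqref{eq:components}. If $y$ were not critical, then $\{f_x<m\}$ would be connected near $y$. Finally $y\neq x$ since $m>0$, and so $y\in G$.
\end{proof}

\subsection{Positivity of the measure}

Let $X$ be the finite set consisting of the critical values of $R|_G$ and the points $-p_j$. Since $R$ is the identity on $\partial G$, the map $R|_G$ is proper over $\inter D$. Near a point $x_0\in\inter D\setminus X$, the solutions in $G$ of $R(y)=x$ are therefore given by finitely many distinct antiholomorphic functions $y_k(x)$. Put $v_k(x)=f_x(y_k(x))$. As $y_k(x)$ is a critical point,
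\begin{equation}\label{eq:gradv}
\nabla v_k(x)=\nabla_xc(x,y)\big|_{y=y_k(x)} .
\end{equation}
By \eqref{eq:c} it follows that $\Delta v_k=1$. It also follows that for $k\neq l$ the harmonic function $v_k-v_l$ has no critical points. By Lemma \ref{lem:pass}, $v(x)$ is always one of the numbers $v_k(x)$.

\begin{lemma}\label{lem:super}
The distribution $\lambda_D-\Delta v$ is a positive measure on $\S^2$ that gives no mass to $\partial D$.
\end{lemma}

\begin{proof}
Let $x_0\in\inter D\setminus X$, and let $y_k(x_0)$ be the point from Lemma \ref{lem:pass}. It is a nondegenerate saddle. One of its two descending sectors lies in $\cA(v(x_0))$, and the other in $\cA'$.

By the Morse lemma with parameters, for $x$ near $x_0$ there is a short arc through $y_k(x)$, depending continuously on $x$, along which $f_x$ has a strict maximum at $y_k(x)$. For $x=x_0$ we join its ends to $x_0$ and to a well by paths in $\{f_{x_0}<v(x_0)\}$. For $x$ near $x_0$, a small perturbation gives a path from $x$ to the same well on which the maximum of $f_x$ is $v_k(x)$. Hence
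\[
v\le v_k\ \text{ near }x_0,\qquad v(x_0)=v_k(x_0).
\]
So in a local coordinate the continuous function $v-\log(1+|z|^2)$ satisfies the super mean value inequality on small circles about $x_0$. This shows that $\Delta v\le1$ in $\inter D\setminus X$.

Let $\varphi$ be a test function supported near a regular point of $\partial D$. Let $\chi_\eps$ be a cutoff that is one within distance $\eps$ of $\partial D$ and zero beyond distance $2\eps$, with derivatives of order $j$ of size $O(\eps^{-j})$. By Lemma \ref{lem:cont}, $\int v\,\Delta(\varphi\chi_\eps)\,d\lambda=O(\eps)$. Therefore $\lambda_D-\Delta v$ is positive across the regular part of $\partial D$ and has no mass on it. Only finitely many points remain. They are removable for bounded superharmonic functions, and they carry no mass because $v$ is bounded.
\end{proof}

The measure in Lemma \ref{lem:super} has total mass $t$. We denote it by $t\mu^*$. Then the two sides of \eqref{eq:mother} have the same Laplacian, and \eqref{eq:mother} follows.

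\subsection{The support}

Let $\Gamma_0$ be the union of $X\cap\inter D$ and the set of those $x\in\inter D$ for which $f_x$ has two different critical points in $G$ with the same value, this value being at most $\max v$. Near any other point of $\inter D$, the continuous function $v$ coincides with a single $v_k$. Hence
\[
\supp\mu^*\subset\Gamma:=\overline{\Gamma_0}.
\]
The set $\Gamma_0$ has measure zero, since the $v_k-v_l$ have no critical points.

As $y\to p_j$ we have
\[
f_{R(y)}(y)=-2(1-\alpha_j)\log\|y-p_j\|+O(1)\to+\infty .
\]
So the critical points in the definition of $\Gamma_0$ stay in a compact set that avoids the charges. On such a set $u$ and $R$ are subanalytic. Indeed, $G$ is semialgebraic and $S$ is algebraic on $G$. Thus near each point, $G$ splits into finitely many semialgebraic pieces, on each of which $u-\log(1+|z|^2)$ is the real part of a convergent Puiseux series.

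It follows that $\Gamma_0$ is the projection of a relatively compact subanalytic set. So it is subanalytic, of dimension at most one. By the stratification of subanalytic sets \cite{BM}, $\Gamma$ is a finite union of analytic arcs and points, and $\Gamma\setminus\Gamma_0$ is finite. In particular $\Gamma\cap\partial D$ is finite. This completes the proof of Theorem \ref{thm:mother}. \qed

\medskip
For $x\in\inter D\setminus\Gamma$ we write $y(x)$ for the unique critical point of $f_x$ at level $v(x)$. It is a nondegenerate saddle. Moreover $0<u(y(x))<\infty$, because the zeros of $u$ are fixed points of $R$.

\section{Proof of Theorem \ref{thm:zeros}}\label{sec:zeros}

\subsection{The polynomials and their Cauchy transforms}

We use the coordinate of \eqref{eq:rho}, and we put $M=N/t$. If $P$ is a polynomial of degree $d$ with normalized zero counting measure $\nu'$, then $|P|\rho^d$ is a constant multiple of $\exp(-d(U^{\nu'}+U^\sigma))$. Thus
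\[
W_N:=-\frac2M\log(|P_N|\rho^N)=2t\,(U^{\nu_N}+U^\sigma)+c_N,\qquad \int e^{-MW_N}d\lambda=1 .
\]
The normalization gives $\min W_N\le0\le\int W_N\,d\lambda$, so the constants $c_N$ are bounded.

Let $\nu$ be any limit point of $(\nu_N)$. From now on $N$ runs through a subsequence with $\nu_N\to\nu$ and $c_N\to c_\infty$. Put $W=2t(U^\nu+U^\sigma)+c_\infty$. Then $W_N\to W$ in $L^1(\lambda)$. By the principle of descent \cite{ST}, $\liminf W_N(x_N)\ge W(x)$ whenever $x_N\to x$. We also use that the value of a potential at a point is the limit of its means over small discs, so that inequalities between potentials that hold almost everywhere hold everywhere.

The normalization forces $W\ge0$. The function $W-u$ is superharmonic in $G$ and nonnegative on $D$. Hence $W\ge u$, and by the principle of descent
\begin{equation}\label{eq:WN}
W_N\ge u-o(1)\qquad\text{uniformly on }\S^2 .
\end{equation}
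Our aim is to decide whether the function
\begin{equation}\label{eq:h}
h:=W-u-v=2t\,(U^\nu-U^{\mu^*})+\mathrm{const}
\end{equation}
vanishes. It is lower semicontinuous, and superharmonic off $\Gamma$.

Define
\[
C_N(\zeta)=\int\frac{\overline{P_N(\zeta')}\,\rho^{2N}(\zeta')}{\zeta-\zeta'}\,d\lambda(\zeta'),\qquad T_N=\frac2M\log(|C_N|\rho^{-N}).
\]
Then $\partial C_N/\partial\bar\zeta=\overline{P_N}\rho^{2N}(1+|\zeta|^2)^{-2}$. For smooth $\chi$ with compact support in $\C$, this gives
\begin{equation}\label{eq:mass}
\int\chi\,e^{-MW_N}d\lambda=-\frac1\pi\int\frac{\partial\chi}{\partial\bar\zeta}\,P_NC_N\,dA,\qquad |P_NC_N|=e^{\frac M2(T_N-W_N)} .
\end{equation}

\begin{lemma}\label{lem:T}
We have $T_N\le u+o(1)$ locally uniformly off the charges. Furthermore, $h=0$ on the component of $G$ that contains $p_n$.
\end{lemma}

\begin{proof}
Fix a point $y$ that is not a charge, and $\eps>0$. The empirical measures $\nu'$ of $d$ independent samples from $\mu$ satisfy almost surely $\nu'\to\mu$ and $U^{\nu'}(y)\to U^\mu(y)$. By the principle of descent, we can thus find a polynomial $P$ of some degree $d$ such that $|P|\rho^d\le1$ on $\C$ and $|P|\rho^d\ge\exp(-\frac d{2t}(u+\eps))$ near $y$.

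The polynomial $\widetilde P=P^{\lfloor N/d\rfloor}$ has degree at most $N$, so by orthogonality
\[
\widetilde P(\zeta)C_N(\zeta)=\int\frac{\widetilde P(\zeta')\overline{P_N(\zeta')}\rho^{2N}(\zeta')}{\zeta-\zeta'}\,d\lambda(\zeta') .
\]
The right-hand side is at most $e^{o(N)}$ in modulus, by \eqref{eq:WN}. Hence $T_N\le u+\eps+o(1)$ near $y$, and the first claim follows by compactness.

On the unbounded component of $G$, the function $h=W-u$ is nonnegative and superharmonic. Suppose that it is positive there. Take $\chi$ in \eqref{eq:mass} equal to one on a large disc that contains $D$, $Z$ and the $z_j$. Then the right-hand side tends to $0$. By \eqref{eq:WN} the left-hand side tends to $1$, which is a contradiction.
\end{proof}

\subsection{An integral formula}

On a simply connected set without charges, choose a branch of $\omega=\prod_{j<n}(\zeta-z_j)^{Na_j}$, and put $H_N=\omega P_N$ and $Y_N=\overline{C_N/\omega}$. Then
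\begin{equation}\label{eq:HY}
\frac{\partial Y_N}{\partial\zeta}=\frac{H_N}{(1+|\zeta|^2)^{M+2}},\qquad
\frac{|H_N|}{(1+|\zeta|^2)^{M/2}}=e^{-\frac M2W_N},\qquad
|Y_N|(1+|\zeta|^2)^{M/2}=e^{\frac M2T_N}.
\end{equation}

\begin{lemma}\label{lem:formula}
Let $\cB$ be a Jordan domain with piecewise $C^1$ boundary that contains the point $x$, with coordinate $z$. Suppose that $\overline\cB$ contains neither $-x$ nor a charge. Then $H_N(z)=-\frac1{2\pi i}\oint_{\partial\cB}(\eta_1+\eta_2)$, where
\[
\eta_1=(M+1)\,Y_N(\zeta)(1+z\bar\zeta)^M\,d\bar\zeta,\qquad
\eta_2=H_N(\zeta)\Big(\frac{1+z\bar\zeta}{1+|\zeta|^2}\Big)^{M+1}\frac{d\zeta}{z-\zeta},
\]
and the powers are positive at $\zeta=z$.
\end{lemma}

\begin{proof}
We have $\frac\partial{\partial\bar\zeta}\frac{1+z\bar\zeta}{1+|\zeta|^2}=\frac{z-\zeta}{(1+|\zeta|^2)^2}$. Together with \eqref{eq:HY}, this shows that $\eta_1+\eta_2$ is closed in $\cB\setminus\{z\}$. Its integral over a small circle about $z$ tends to $-2\pi iH_N(z)$.
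\end{proof}

By \eqref{eq:c}, \eqref{eq:WN}, \eqref{eq:HY} and Lemma \ref{lem:T}, the coefficients of these forms satisfy
\begin{equation}\label{eq:eta}
\frac{|\eta_1|}{(1+|z|^2)^{M/2}}\le e^{-\frac M2(f_x-o(1))},\qquad
\frac{|\eta_2|}{(1+|z|^2)^{M/2}}\le e^{-\frac M2(f_x+2u-o(1))}
\end{equation}
on $\partial\cB$, locally uniformly in $x$.

If $m>0$ is a regular value of $f_x$, then $\cA(m)$ is a Jordan domain with $C^1$ boundary. Indeed, $f_x$ is subharmonic off $-x$, so by the maximum principle every component of $\S^2\setminus\overline{\cA(m)}$ contains $-x$.

\begin{lemma}\label{lem:upper}
We have $h\ge0$ on $\S^2$.
\end{lemma}

\begin{proof}
Let $x\in\inter D\setminus X$, and let $m\in(0,v(x))$ be a regular value of $f_x$. Lemma \ref{lem:formula} applies to $\cB=\cA(m)$, and \eqref{eq:eta} gives $\liminf W_N(x)\ge m$. So $W\ge v$ almost everywhere in $D$. Since $W\ge u$ on $G$, the lemma follows.
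\end{proof}

\subsection{Analysis near the saddle}

Let $G^\circ=\{y\in G:0<u(y)<\infty\}$. We call $y\in G^\circ$ \emph{deficient} if there is $\delta>0$ such that $T_N\le u-\delta$ on a fixed neighbourhood of $y$ for all large $N$. Below, $\delta$ denotes positive constants that do not depend on $N$ and may change from line to line.

\begin{lemma}\label{lem:propagate}
In each component of $G$, either all points of $G^\circ$ are deficient or none is.
\end{lemma}

\begin{proof}
Let $V$ be a small disc about a point of $G^\circ$. There is a holomorphic function $\psi$ with
\[
2\Re\psi(\bar\zeta)=u(\zeta)-\log(1+|\zeta|^2),\qquad\zeta\in V .
\]
By \eqref{eq:HY} and \eqref{eq:WN},
\[
|Y_N|=e^{M(\Re\psi+\frac12(T_N-u))},\qquad |\partial Y_N/\partial\zeta|\le e^{M(\Re\psi-u+o(1))}.
\]
Take $V$ so small that the oscillation of $\Re\psi$ is less than $\frac12\inf_Vu$. Subtracting from $Y_N$ the function $\frac1\pi\int_V\frac{\partial Y_N}{\partial\zeta}(\zeta')\frac{dA(\zeta')}{\bar\zeta-\bar\zeta'}$, we obtain holomorphic functions $g_N$ such that on $V$
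\begin{equation}\label{eq:g}
|Y_N(\zeta)-g_N(\bar\zeta)|\le e^{M(\Re\psi(\bar\zeta)-\delta)},\qquad |g_N|\le e^{M(\Re\psi+o(1))}.
\end{equation}
So a point of $V$ is deficient exactly when $g_Ne^{-M\psi}$ is exponentially small near its conjugate. By the two constants theorem, this holds at all points of $V$ or at none. The lemma follows, since $G\setminus G^\circ$ is finite.
\end{proof}

\begin{lemma}\label{lem:key}
Let $x_0\in\inter D\setminus\Gamma$. Then $h(x_0)>0$ if and only if $y(x_0)$ is deficient.
\end{lemma}

\begin{proof}
Let $z_0$ and $\bar s_0$ be the coordinates of $x_0$ and $y(x_0)$, and put $m=v(x_0)$. Take $V$, $\psi$ and $g_N$ as in the previous proof, with $V$ centred at $\bar s_0$. In the variable $s=\bar\zeta$ define
\[
\Phi(z,s)=\psi(s)+\log(1+zs),\qquad\text{so that}\qquad 2\Re\Phi(z,\bar\zeta)=\log(1+|z|^2)-f_x(\zeta).
\]
The saddle is nondegenerate, so there is a holomorphic coordinate $\xi$ near $s_0$ with $\Phi(z_0,s)-\Phi(z_0,s_0)=-\xi^2$. Let $\gamma$ be the arc $-r\le\xi\le r$, where $r>0$ is small. On this arc $f_{x_0}=m+2\xi^2$.

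\emph{Step 1: the contour.} Put $m'=m+2r^2$, which is a regular value for small $r$. The arc, seen in the $\zeta$-plane, is a cross-cut of the Jordan domain $\cA(m')$. It separates the sets $\cA(m)$ and $\cA'$ of Lemma \ref{lem:pass}. Let $\cB$ be the side that contains $\cA(m)$.

There is only one critical point at level $m$, so the component of $\{f_{x_0}\le m\}$ that contains $x_0$ is $\overline{\cA(m)}\cup\overline{\cA'}$. For small $r$, all charges in $\cA(m')$ therefore lie in $\cA'$. Thus Lemma \ref{lem:formula} applies to $\cB$ for all $z$ near $z_0$. On the part of $\partial\cB$ outside the arc we have $f_{x_0}=m'>m$, and on the arc we have $f_{x_0}+2u>m$. By \eqref{eq:eta} and \eqref{eq:g} we get, uniformly for $z$ in a disc about $z_0$,
\begin{equation}\label{eq:local}
\begin{gathered}
H_N(z)=\pm\frac{M+1}{2\pi i}\,I_N(z)+O\big(e^{M(\Re\Phi(z_0,s_0)-\delta)}\big),\\
I_N(z)=\int_\gamma g_N(s)(1+zs)^M\,ds .
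\end{gathered}
\end{equation}
By \eqref{eq:HY}, \eqref{eq:local} and the principle of descent, the inequality $W(x_0)>m$, that is $h(x_0)>0$, is equivalent to a bound
\begin{equation}\label{eq:small}
|I_N(z)|\le e^{M(\Re\Phi(z_0,s_0)-\delta)}\qquad\text{for $z$ near $z_0$ and large $N$.}
\end{equation}
If $y(x_0)$ is deficient, then $|g_N|\le e^{M(\Re\psi-\delta)}$ on $\gamma$ by Lemma \ref{lem:propagate}, and \eqref{eq:small} follows.

\emph{Step 2: inversion.} Conversely, assume \eqref{eq:small}. We have
\[
\Phi(z,s)-\Phi(z,s_0)=-\xi^2+\beta(z)\xi+O(|z-z_0||\xi|^2).
\]
Here $\beta$ has a simple zero at $z_0$, because $\partial_z\partial_s\Phi=(1+zs)^{-2}\ne0$. For small $\eps>0$ choose $z_\pm$ near $z_0$ with $\beta(z_\pm)=\pm2i\eps$. Let $\gamma_\pm$ be the polygonal path in the $\xi$-plane with successive vertices $-r$, $-r\pm i\eps$, $r\pm i\eps$, $r$. Since $-\xi^2\pm2i\eps\xi=-(\xi\mp i\eps)^2-\eps^2$, we have for small enough $\eps$
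\begin{equation}\label{eq:descent}
\Re\Phi(z_\pm,s)<\Re\Phi(z_\pm,s_0),\qquad s\in\gamma_\pm .
\end{equation}

For $s_1$ close to $s_0$, put
\[
J_\pm(s)=g_N(s)\Big(\frac{1+z_\pm s}{1+z_\pm s_1}\Big)^{M+1}\frac1{s-s_1}.
\]
Using $\partial_z\frac{1+zs}{1+zs_1}=\frac{s-s_1}{(1+zs_1)^2}$ and then the residue theorem, we find
\[
(M+1)\int_{z_-}^{z_+}\frac{I_N(z)\,dz}{(1+zs_1)^{M+2}}
=\int_\gamma(J_+-J_-)\,ds
=2\pi i\,g_N(s_1)+\int_{\gamma_+}J_+\,ds-\int_{\gamma_-}J_-\,ds .
\]
First fix $\eps$ small, and then restrict $s_1$ to a sufficiently small disc about $s_0$. By \eqref{eq:small} the left-hand side is $O(e^{M(\Re\psi(s_0)-\delta)})$. By \eqref{eq:g} and \eqref{eq:descent} the last two integrals satisfy a bound of the same form. Hence so does $g_N(s_1)$, and $y(x_0)$ is deficient.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}(a)]
We first show that $h=0$ on $G$. By Lemma \ref{lem:T} this is true on one component. Since $D^*$ is connected and $G$ has finitely many components, it is enough to pass from a component $G_k$ on which $h=0$ to a component $G_l$ that shares a boundary point $x_0$ with it.

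By lower semicontinuity $h(x_0)=0$, and so $W(x_0)=0$. As $\Delta W\le1$, the mean of $W$ over the circle of radius $r$ about $x_0$ is $O(r^2)$. Suppose that $h\not\equiv0$ on $G_l$. Then $h$ is positive and superharmonic in a disc contained in $G_l$ that has $x_0$ on its boundary. By Hopf's lemma, $h$ is bounded below in that disc by a positive multiple of the distance to its boundary. Since $W\ge h\ge0$, the same mean is at least a positive multiple of $r$. This contradiction shows that $h=0$ on $G$.

Next we show that no point is deficient. Given a component $G_k$, choose a regular point $x_0\in\partial G_k\setminus\Gamma$. In a small disc about $x_0$ the function $h$ is nonnegative and superharmonic, and it vanishes on an open subset. So it vanishes in the whole disc. In this disc $\Delta v=\lambda_D$, hence $v$ is of class $C^1$ and $\nabla v(x_0)=0$. By \eqref{eq:gradv}, $y(x)\to x_0$ as $x\to x_0$ in $\inter D$. Thus there are points $x\in\inter D\setminus\Gamma$ with $h(x)=0$ and $y(x)\in G_k$. By Lemmas \ref{lem:key} and \ref{lem:propagate}, no point of $G_k$ is deficient.

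Now Lemmas \ref{lem:upper} and \ref{lem:key} give $h=0$ on $\inter D\setminus\Gamma$. So $h=0$ almost everywhere, and $\nu=\mu^*$ by \eqref{eq:h}. Since $\nu$ was an arbitrary limit point, $\nu_N\to\mu^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}(b)]
Write $D^*$ as a disjoint union of nonempty compact sets $K'$ and $K''$, with $p_n\in K''$. In \eqref{eq:mass} take $\chi\ge0$ equal to one near $K'$ and zero near $K''$. The support of $\nabla\chi$ is then a compact subset of $\inter D$. On it we have $T_N\le o(1)$ by Lemma \ref{lem:T}, and $W_N\ge\delta$ for large $N$ by Lemma \ref{lem:upper} and the positivity of $v$. So the right-hand side of \eqref{eq:mass} is exponentially small. It follows that $W$ has a positive lower bound near $K'$.

The set $K'$ contains a component of $G$, and $u$ tends to zero at the boundary of that component. Hence $W-u$ is positive at some points of $G$. By Lemma \ref{lem:T} it vanishes at others. Since $W-u=2t(U^\nu-U^\mu)+\mathrm{const}$, the difference $U^\nu-U^\mu$ is not constant on $G$.
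\end{proof}

\end{document}
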